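# Sharp sparsistency in sparse PCA without limited correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lei and Vu showed that Fantope projection and selection (FPS) finds the $s$ variables supporting a principal subspace in $\mathbb R^p$, given a limited correlation condition, a sample size $n\gtrsim s^2\log p$ and leverages of order $s^2\log p/n$. Which of these requirements are real? We weaken all three, for arbitrary sub-Gaussian data. For FPS itself, we give a correlation condition that is necessary as well as sufficient, apart from a margin. For delocalized subspaces we lower its sample size to $s^2\log(e+p/s^2)$, and we prove a matching lower bound when $p\le n$. We then show that an iterated form of FPS selects the variables exactly at this sample size, with no correlation or delocalization condition. When the subspace dimension and the relative spectral gap are fixed, it needs leverages only of the optimal order $\log p/n$.

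## 1. Introduction

Sparse principal components analysis (PCA) looks for a low-dimensional subspace that captures most of the variance and involves few variables. Sparsity makes estimation possible in high dimensions [Johnstone and Lu (2009)]. It also raises the question of *sparsistency*: can the set $J$ of relevant variables be recovered exactly?

The FPS estimator of Vu et al. (2013), which extends the semidefinite relaxation of d'Aspremont et al. (2007), applies to any covariance matrix $\Sigma$. Building on Amini and Wainwright (2009), Lei and Vu (2015) proved its sparsistency. Let $\Pi$ project onto the $k$-dimensional principal subspace. Let $\delta$ be the spectral gap, $\sigma$ the sub-Gaussian variance factor, and

$$\kappa=\sigma/\delta,\qquad \beta=\max_{j\notin J}\|\Sigma_{Jj}\|/\delta .$$

When $\sigma\asymp\|\Sigma\|$, their Theorem 2 assumes

$$\beta\lesssim \frac1s,\qquad n\gtrsim\kappa^4s^2\log p,\qquad \min_{j\in J}\Pi_{jj}\gtrsim\kappa^2\,\frac{s^2\log p}{n}.\tag{1}$$

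The last requirement can be traded for one on the signs and sizes of the entries of $\Sigma_{JJ}$.

Later work has gone in two directions. The first keeps $\Sigma$ general. Gu, Wang and Liu (2014) dispense with the bound on $\beta$, but need the nonzero entries of $\Pi$ to be at least of order $\kappa\sqrt{ks/n}$. For $k=1$ this forces $n\gtrsim s^3$. Wang, Lu and Liu (2014) attain the minimax estimation rate when $n\gtrsim s^2\log p$, and thresholding their estimator finds $J$ if the leverages $\Pi_{jj}$ are of order $s\log p/n$. Lee, Song and Honorio (2022) treat incomplete data for $k=1$. Kumar et al. (2026) give a fast estimator using $s^2\log s\log p$ observations, and take $s^2\log p$ as the benchmark for general $\Sigma$.

The second direction assumes Gaussian data with a spiked identity covariance. There, covariance thresholding replaces $\log p$ by

$$L=\log(e+p/s^2)$$

[Krauthgamer, Nadler and Vilenchik (2015), Deshpande and Montanari (2016)]. The semidefinite relaxation estimates the spike approximately at the same rate [d'Orsi et al. (2020)]. Covariance thresholding can fail for general $\Sigma$ [Kumar et al. (2026)].

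We obtain exact selection with the factor $L$ for general $\Sigma$, general $k$ and all sub-Gaussian distributions. Theorems 2 and 3 characterize when FPS has no false positives. Theorem 4 shows that $O(\log n)$ rounds of a reweighted FPS recover $J$ as soon as

$$n\gtrsim\kappa^2s^2L,\qquad \min_{j\in J}\Pi_{jj}\gtrsim(1+\beta)^2\kappa^2\,\frac{k+\log p}{n}.\tag{2}$$

Since $k\le s$, (1) implies (2) up to absolute constants. Since $\beta\le\kappa$ always, (2) does not restrict correlations. The leverage requirement falls by a factor of $s^2$ when $k$ and $\kappa$ are bounded. The gain from $\log p$ to $L$ is unbounded when $s=p^{1/2-o(1)}$. For example, when $p\asymp n$ the admissible sparsity grows from $\sqrt{n/\log n}$ to $\sqrt n$.

Section 2 gives the setting and a new bound on the sample covariance matrix. Section 3 treats sparsistency, Section 4 treats agnostic inference, and Section 5 discusses what remains open. Proofs are in the Appendix.

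**Notation.** We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ and $\|\cdot\|_*$ for the Frobenius and nuclear norms. The sum and the maximum of the absolute entries of a matrix are $\|\cdot\|_{1,1}$ and $\|\cdot\|_{\infty,\infty}$. Also $\langle A,B\rangle=\operatorname{tr}(A^TB)$, $A_{j*}$ is row $j$ of $A$, and $e_j$ is a coordinate vector. Vectors and matrices indexed by $J$ are padded with zeros when needed. The letters $c,C,C_0,\dots$ denote positive absolute constants, and $c,C$ may change between lines.

For $r\ge1$ put $L_r=\log(e+p/r^2)$, so that $L=L_s$. Considering $r\le p^{1/4}$ and $r>p^{1/4}$ separately gives

$$\log p\le 2rL_r.\tag{3}$$

## 2. Preliminaries

### 2.1. Sparse principal subspaces

Let $\Sigma$ be $p\times p$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and orthonormal eigenvectors $u_1,\dots,u_p$. Fix $k<p$. The *principal projector* of $\Sigma$ is $\Pi=\sum_{l\le k}u_lu_l^T$. The *support* of a positive semidefinite matrix means the support of its diagonal.

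**Condition 1 (SPS).** The gap $\delta=\lambda_k-\lambda_{k+1}$ is positive, and $\Pi$ has support $J$ with $|J|\le s<p$.

Because $\Sigma$ commutes with $\Pi$, we have $\Sigma_{j*}\Pi=0$ for $j\notin J$. For a covariance matrix this gives $\beta\le\lambda_{k+1}/\delta$. The limited correlation condition of Lei and Vu is $8s\beta\le1-\alpha$ for some $\alpha\in(0,1]$.

### 2.2. Input matrix accuracy

We observe a symmetric matrix $S=\Sigma+W$. Our probabilistic results use the following model.

**Condition 2 (SG).** $S=n^{-1}\sum_i(X_i-\bar X)(X_i-\bar X)^T$, where $X_1,\dots,X_n$ are i.i.d. with covariance $\Sigma$ and
$$\mathbb E\exp\{v^T(X_1-\mathbb EX_1)\}\le\exp(\sigma\|v\|^2/2)\quad\text{for all }v.$$

This implies $\delta\le\lambda_1\le\sigma$. The sub-Gaussian assumption of Lei and Vu gives (SG) with $\sigma\asymp\lambda_1$.

The factor $\log p$ in (1) comes from asking the penalty to dominate every entry of $W$. We will let it dominate only part of $W$, and let the spectral gap absorb the rest.

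**Theorem 1 (Splitting the noise).** *Assume (SG). Let $r\ge1$ and $n\ge r^2L_r$. With probability at least $1-p^{-2}$, we can write $W=A+B$ with $A,B$ symmetric and*

$$\|A\|_{\infty,\infty}\le C_0\sigma\sqrt{L_r/n},\qquad \|B\|\le C_0\sigma r/\sqrt n .$$

For isotropic Gaussian data, bounds of this kind are due to Deshpande and Montanari (2016), and d'Orsi et al. (2020) used them as semidefinite certificates. Theorem 1 allows arbitrary dependence between coordinates. Its proof passes to Gaussian data through the comparison theorem of van Handel (2025) and a coupling of Hua, Song and Tudose (2026). Chen and Sanz-Alonso (2026) earlier applied that coupling to sample moments in Frobenius norm.

### 2.3. Fantope projection and selection

Let $\mathcal F^k=\{H:0\preceq H\preceq I,\ \operatorname{tr}H=k\}$. An FPS estimator is a solution $\widehat H$ of

$$\max_{H\in\mathcal F^k}\ \langle S,H\rangle-\rho\|H\|_{1,1}.\tag{4}$$

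The *restricted problem* is (4) with the added constraint that $H$ is supported in $J$. We use three standard facts [see Vu et al. (2013), Lei and Vu (2015)].

**Lemma 1.**

1. *Let $M$ be symmetric with principal projector $P$ and gap $g>0$. For $H\in\mathcal F^k$,*
$$\langle M,P-H\rangle\ge g\operatorname{tr}((I-P)H)\ge\tfrac g2\|H-P\|_F^2 .$$
2. *A matrix $H\in\mathcal F^k$ solves (4) if and only if it has a certificate: a symmetric $Z$ with $\|Z\|_{\infty,\infty}\le1$ and $\langle Z,H\rangle=\|H\|_{1,1}$, such that $H$ maximizes $\langle S-\rho Z,\cdot\rangle$ over $\mathcal F^k$. Then $H$ commutes with $S-\rho Z$, and $Z$ certifies every solution.*
3. *Assume (SPS), and let $E$ be symmetric on $J\times J$ with $\|E\|<\delta/2$. The top $k$ eigenvalues of $\Sigma_{JJ}+E$ are at least $\lambda_k-\|E\|$, and any others are at most $\lambda_{k+1}+\|E\|$. Its principal projector $P$ satisfies $\|P-\Pi\|\le\|E\|/(\delta-\|E\|)$.*

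## 3. Sparsistency

Condition (SPS) is in force throughout this section.

### 3.1. Sparsistency of FPS

We begin with a deterministic characterization, and then apply it to sample covariance matrices.

**Theorem 2 (Deterministic support recovery).** *Let $\rho>0$. Suppose that $W=A+B$ with $A,B$ symmetric and*

$$\|A\|_{\infty,\infty}\le\rho/2,\qquad 2\|B\|+8\rho s\le\delta.\tag{5}$$

*Then the restricted problem has a unique solution $\widetilde H$, which is a rank-$k$ projector. Problem (4) has a solution supported in $J$ if and only if*

$$|S_{j*}x|\le\rho\|x\|_1\quad\text{for all }j\notin J,\ x\in\operatorname{range}(\widetilde H).\tag{6}$$

*In that case $\widetilde H$ is the only solution of (4).*

The proof uses a primal–dual witness, as in Wainwright (2009) and Lei and Vu (2015). The new step concerns the $J^c\times J$ block of the witness, whose spectral norm can be large. We offset it by a Schur complement placed in the $J^c\times J^c$ block. This already improves (1) when only entrywise accuracy is known.

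**Corollary 1.** *Let $\rho>0$. If $2\|W\|_{\infty,\infty}\le\rho\le\delta/(8s)$ and $4s\beta\le1$, then $\widehat H$ is unique and supported in $J$. Its support equals $J$ if also $\min_{j\in J}\sqrt{\Pi_{jj}}>2\rho s/\delta$.*

Thus $\kappa^4$ in (1) can be replaced by $\kappa^2$.

To find the right correlation condition, take $0<\rho\le\delta/(16s)$. Let $H_\rho$ solve the restricted problem with input $\Sigma$, and define the population quantities

$$\theta_\rho=\max_{j\notin J}\max_x\frac{|\Sigma_{j*}x|}{\rho\|x\|_1},\qquad m_\rho=\min_x\frac{\|x\|_1^2}{\|x\|^2}\in[1,s].$$

Here $x$ runs over the nonzero vectors in $\operatorname{range}(H_\rho)$. The number $m_\rho$ measures delocalization. Define $m_0$ in the same way from $\Pi$.

**Condition 3 (IC).** The *irrepresentable condition* holds at $\rho$ with margin $\alpha\in(0,1]$ if $\theta_\rho\le1-\alpha$.

**Proposition 1.** *Let $0<\rho\le\delta/(16s)$.*

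1. *For every $k$, $\theta_\rho\le2s\beta/\sqrt{m_\rho}$ and $\sqrt{m_\rho}\ge\sqrt{m_0}-3\rho s^{3/2}/\delta$.*
2. *If $k=1$ and $u=(u_1)_J$, then $\theta_\rho\le2\sqrt s\,\beta$. Moreover, with $+$ denoting the pseudoinverse,*
$$\theta_0:=\lim_{\rho\to0}\theta_\rho=\big\|\Sigma_{J^cJ}(\lambda_1I-\Sigma_{JJ})^{+}\operatorname{sign}(u)\big\|_\infty .$$
3. *If $k=1$ and the entries of $u$ have equal magnitude, then $H_\rho=\Pi$, $\theta_\rho=0$ and $m_\rho=|J|$.*

The formula for $\theta_0$ parallels the Lasso condition of Zhao and Yu (2006). For $k=1$, or for $m_\rho\asymp s$, (IC) admits $\beta$ of order $s^{-1/2}$ in place of $s^{-1}$.

This order cannot be improved. Let $|J|=s$ be even, with $p\notin J$. Let $u$ be positive, with half of its entries equal to some $a$ and half equal to $2a$. Let $v$ be the normalized component of $\mathbf 1_J$ orthogonal to $u$. For $0<b\le1/2$, the matrix $\Sigma=I+uu^T+b(ve_p^T+e_pv^T)$ has $\beta\le2b$ and $\theta_0=b\sqrt{s/10}$.

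**Theorem 3 (Sparsistency).** *Assume (SPS) and (SG). Let $\alpha\in(0,1]$ and*

$$C_1\sigma\left[\sqrt{\frac Ln}+\frac1\alpha\sqrt{\frac{\log p+kL(1+s\beta^2)}{m_\rho\,n}}\right]\le\rho\le\frac{\delta}{16s}.\tag{7}$$

*Put $\varepsilon=C_2\kappa\sqrt{ksL/n}$. With probability at least $1-2p^{-2}$ the following hold.*

1. *If $\theta_\rho\le1-\alpha$, then $\widehat H$ is unique, is a rank-$k$ projector supported in $J$, and satisfies $\|\widehat H-H_\rho\|_F\le\varepsilon\le1/2$. Its support equals $J$ if also $\min_{j\in J}(H_\rho)_{jj}>\varepsilon^2$.*
2. *If $\theta_\rho\ge1+\alpha$, then every solution of (4) selects a variable outside $J$.*

When $m_\rho\asymp s$, the left side of (7) is $O(\alpha^{-1}\sigma\sqrt{(1+k\beta^2)L/n})$ by (3). The required sample size is then of order $\alpha^{-2}(1+k\beta^2)\kappa^2s^2L$. Taking $\alpha=1$ and using Proposition 1(3) gives an explicit case.

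**Corollary 2.** *Assume (SPS) and (SG), with $k=1$, $|J|=s$ and $|u_{1j}|=s^{-1/2}$ on $J$. Let*
$$n\ge C(1+\beta)^2\kappa^2s^2L,\qquad \rho=\delta/(16s).$$
*With probability at least $1-2p^{-2}$, $\widehat H$ is unique, has rank one and support $J$, and satisfies $u_1^T\widehat Hu_1\ge1/2$.*

No block structure is imposed on $\Sigma$. When $p\asymp n$ and $\kappa$ is bounded, the relaxation is therefore tight and sparsistent up to $s\asymp\sqrt n$. This is the order beyond which Krauthgamer, Nadler and Vilenchik (2015) showed that it fails. The factor $L$ is also needed.

**Proposition 2.** *Let the data be $N(0,I+\delta u_1u_1^T)$, with $k=1$, $u_1$ as in Corollary 2 and $s\ge4$. Suppose that*
$$Cs^2\le p\le n\le c\,s^2L/\delta^2 .$$
*With probability at least $3/4$, there is no $\rho\ge0$ for which (4) has a solution supported in $J$ with $u_1^T\widehat Hu_1\ge1/2$.*

### 3.2. Sparsistency of iterated FPS

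Theorem 3(2) shows that FPS cannot do without a correlation condition, because its shrinkage bias leaks into $J^c$. We remove the bias by lifting the penalty from variables already selected, in the manner of the multi-stage convex relaxation of Zhang (2013) for regression.

For $T\subseteq\{1,\dots,p\}$ let

$$\operatorname{pen}_T(H)=\rho\|H_{T^cT^c}\|_{1,1}+\nu\sum_{j\notin T}\|H_{j*}\| .$$

Start from $H^0=0$ and $T_0=\varnothing$. For $t=1,2,\dots$:

1. Let $H^t$ be any maximizer of $\langle S,H\rangle-\operatorname{pen}_{T_{t-1}}(H)$ over $\mathcal F^k$.
2. Let $T_t=\{j:\|H^t_{j*}\|>\tau\}$. If this set has more than $s$ elements, keep only $s$ with the largest row norms.

Each round is a semidefinite program on the same matrix $S$.

**Theorem 4 (Sparsistency without a correlation condition).** *Assume (SPS) and (SG). Suppose that*

$$C_3\sigma\sqrt{\frac Ln}\le\rho\le\frac{\delta}{128s},\qquad \nu\ge C_3(1+\beta)\sigma\sqrt{\frac{k+\log p}{n}},\qquad \frac{128\nu}{\delta}\le\tau\le\frac16\min_{j\in J}\sqrt{\Pi_{jj}} .$$

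*With probability at least $1-2p^{-2}$, for every $t>\log_2(\sqrt k/\tau)$ we have $T_t=J$, and $H^{t+1}$ is the principal projector of $S_{JJ}$.*

Such $\rho,\nu,\tau$ exist under (2). Since $\tau\ge\sqrt{k/n}$, the procedure returns the oracle estimator after $O(\log n)$ rounds.

**Remark 1.** The leverage condition in (2) has the optimal order for $k=1$, by a standard argument. Let $s\ge2$, $\delta\le1$ and $b^2\le1/s$, and let $v$ be the constant unit vector on $\{1,\dots,s-1\}$. Consider the laws $N(0,I+\delta uu^T)$ with $u=\sqrt{1-b^2}\,v+be_j$, for $s\le j\le p$. They have distinct supports, minimum leverage $b^2$, $\beta=0$ and $\kappa\asymp1/\delta$. Their pairwise Kullback–Leibler divergences are
$$\frac{\delta^2\{1-(1-b^2)^2\}}{2(1+\delta)}\le\delta^2b^2 .$$
By Fano's inequality, any consistent selector needs $b^2\gtrsim\kappa^2\log(p-s+1)/n$.

## 4. Agnostic inference

Theorem 1 assumes neither sparsity nor a gap, so it also sharpens the persistence theorem of Lei and Vu (2015, Theorem 3). For $R\ge k$, let $\widehat H_R$ maximize $\langle S,H\rangle$ over $\mathcal F^k_R=\{H\in\mathcal F^k:\|H\|_{1,1}\le R\}$.

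**Theorem 5 (Persistence).** *Under (SG), with probability at least $1-p^{-2}$,*

$$\max_{H\in\mathcal F_R^k}\langle\Sigma,H\rangle-\langle\Sigma,\widehat H_R\rangle\le C\sigma R\sqrt{\frac{\log(e+pk^2/R^2)}{n}} .$$

The earlier bound has $\log p$ under the root. If (SPS) holds with $k=1$, then taking $R=s$ and using Lemma 1(1) gives $\|\widehat H_R-\Pi\|_F^2\le C\kappa s\sqrt{L/n}$. So order $\kappa^2s^2L$ observations suffice for estimation to constant accuracy, with no condition on leverages.

## 5. Discussion

The three requirements in (1) have different origins. A correlation condition is intrinsic to FPS, although the right one is much weaker than limited correlation. That condition and the factor $s^2$ in the leverage bound both disappear when the shrinkage bias is removed. The factor $\log p$ in the sample size comes from measuring the noise only entrywise.

Some questions remain. Proposition 2 is proved only for $p\le n$. We do not know whether the factor $1+\beta$ or the term $k$ in (2) is necessary. As in Lei and Vu (2015), the tuning parameters depend on population quantities. Finally, our results leave the factor $s^2$ in the sample size intact. Berthet and Rigollet (2013) give evidence that no polynomial-time method can lower its exponent.

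## Appendix: Technical proofs

Under (SG) we may assume $\mathbb EX_1=0$. For a fixed matrix $M$, the singular value decomposition shows that $X_1^TMX_1$ and $n\bar X^TM\bar X$ have sub-exponential norm at most $C\sigma\|M\|_*$. By Bernstein's inequality, for $t\ge1$,

$$\mathbb P\big\{|\langle W,M\rangle|>C\sigma\|M\|_*(\sqrt{t/n}+t/n)\big\}\le e^{-t}.\tag{8}$$

Let $P_1,P_2$ be fixed projectors of rank at most $d$, where $d+\log p\le4n$. A union bound over $1/4$-nets gives, with probability at least $1-p^{-10}$,

$$\|P_1WP_2\|\le C\sigma\sqrt{(d+\log p)/n}.\tag{9}$$

The hypotheses of Theorems 3 and 4 imply $n\ge s^2L$. So by (3) and (9), with probability at least $1-p^{-9}$,

$$w:=\max\Big\{\|W_{JJ}\|,\ \max_{j\notin J}\|W_{Jj}\|\Big\}\le C\sigma\sqrt{sL/n}\le\rho\sqrt s.\tag{10}$$

In both theorems, Theorem 1 with $r=s$ gives, with probability at least $1-p^{-2}$,

$$W=A+B,\qquad\|A\|_{\infty,\infty}\le\rho/2,\qquad\|B\|\le\rho s.\tag{11}$$

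Here and below $C_1$ and $C_3$ are taken sufficiently large.

### A.1. Proof of Theorem 1

Put $q=3\log p$, and write $|\cdot|_q$ for the $L^q$ norm of a random variable. Let $\eta_a(x)=\operatorname{sign}(x)(|x|-a)_+$ act entrywise. We use the following results, in which $G$ and $G'$ are independent standard Gaussian vectors or matrices.

- **(F1)** [van Handel (2025), Theorem 1.1]. If $\xi$ is centered and $\mathbb P(|v^T\xi|>x)\le2e^{-x^2/2}$ for all unit $v$ and $x\ge0$, then $\mathbb Ef(\xi)\le\mathbb Ef(CG)$ for all convex $f$.
- **(F2)** [Hua, Song and Tudose (2026), Proposition 3.3]. Suppose $\xi$ is finitely supported and $\mathbb Ef(\xi)\le\mathbb Ef(G/2)$ for all convex $f$. Then there is a coupling with $\mathbb E[G\mid\xi]=\xi$ in which each conditional law of $G$ has a log-concave density with respect to $N(0,I)$. By the inequality of Brascamp and Lieb (1976), it follows that $\operatorname{Cov}(G\mid\xi)\preceq I$.
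- **(F3)** [Pisier (1986), Theorem 2.2]. For a Lipschitz map $f$ into a finite-dimensional normed space, $\big|\|f(G)-\mathbb Ef(G)\|\big|_q\le\frac\pi2\big|\|f'(G)G'\|\big|_q$.
- **(F4)** [Bandeira and van Handel (2016), Theorem 3.1]. If a $p\times p$ zero–one matrix $K$ has at most $D$ ones in each row and column, then the entrywise product satisfies $\mathbb E\|K\circ G\|\le C(\sqrt D+\sqrt{\log p})$. Gaussian concentration gives the same bound for $\big|\|K\circ G\|\big|_q$.
- **(F5)** [Tropp (2012), Theorem 1.3]. For independent, centered, symmetric $p\times p$ matrices with $\|M_i\|\le1$, we have $\mathbb P(\|n^{-1}\sum_{i\le n} M_i\|>x)\le2pe^{-nx^2/8}$.

**Lemma 2.** *Let $Y,Y'$ be independent $n\times p$ standard Gaussian matrices, let $N=Y^TY'/n$, and let $a>0$. Let $D$ be the largest number of entries with $|N_{ij}|>a$ in a row or column. Then*

$$\big|\|\eta_a(N)\|\big|_q\le C\,\frac{\sqrt n+\sqrt p}{n}\Big(\big|\sqrt D\big|_{2q}+\sqrt{\log p}\Big).$$

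*Proof.* Given $Y$, the matrix $\eta_a(N)$ is an odd Lipschitz function of $Y'$, so its mean is zero. By (F3), the left side is at most $\frac\pi2\big|\|K\circ(Y^TY''/n)\|\big|_q$. Here $K_{ij}=\mathbf 1\{|N_{ij}|>a\}$ and $Y''$ is a further independent copy.

Now condition on $(Y,Y')$. The columns of $Y^TY''/n$ are independent centered Gaussian vectors with covariance at most $(\|Y\|/n)^2I$. Add independent Gaussian noise to make the covariance equal to this bound. By Jensen's inequality, this can only increase the conditional $L^q$ norm. By (F4), that norm is then at most $C(\|Y\|/n)(\sqrt D+\sqrt{\log p})$. Conclude by Cauchy–Schwarz and $\big|\|Y\|\big|_{2q}\le C(\sqrt n+\sqrt p)$. ∎

We turn to the theorem. If $r^2\le p^{3/4}$, then $L_r\ge\frac14\log p$, and (9) with $d=1$ allows $A=W$. If $r^2\ge p$, then (9) with $d=p$ allows $B=W$. So assume $p^{3/4}<r^2<p$, and put $d=\lceil r^4/p\rceil$. Since $n\ge r^2$,

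$$\sqrt p\le d\le\min(p,2r^2),\qquad\log(ep/d)\le3L_r,\qquad(1+p/n)\,d\le4r^2 .$$

*Step 1: the decoupled matrix.* A signed sum of $d$ entries from one row or column of $N$ has the law of $\sqrt d\,n^{-1}\sum_ig_ig_i'$, with independent standard normal $g_i,g_i'$. The number of such sums is at most
$$2p\tbinom pd2^d\le\exp\{4d\log(ep/d)\}.$$
Apply Bernstein's inequality at level $t=5d\log(ep/d)\le30n$. With probability at least $1-e^{-d}$, all these sums are at most $da$, where $a=C\sqrt{L_r/n}$. On this event $D<d$. Since $D\le p$ always and $d\ge\sqrt p$,

$$\big|\sqrt D\big|_{2q}\le\sqrt d+\sqrt p\,e^{-d/(2q)}\le C\sqrt d .$$

Lemma 2 now gives $\big|\|\eta_a(N)\|\big|_q\le Cr/\sqrt n$.

*Step 2: isotropic Gaussian data.* Define

$$\phi(M)=\min\{\|M-A\|:\|A\|_{\infty,\infty}\le2a\}.$$

This function is convex and $1$-Lipschitz in the spectral norm. For symmetric $M$, the minimizer can be taken symmetric.

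Let $W_G=n^{-1}\sum_iG_iG_i^T-I$ for i.i.d. standard Gaussian $G_i$, and let $W_{G'}$ be an independent copy. Take $(G_i+G_i')/\sqrt2$ and $(G_i-G_i')/\sqrt2$ as the rows of $Y$ and $Y'$. Then $W_G-W_{G'}=N+N^T$, and Jensen's inequality yields

$$|\phi(W_G)|_q\le|\phi(N+N^T)|_q\le2\big|\|\eta_a(N)\|\big|_q\le Cr/\sqrt n .$$

*Step 3: sub-Gaussian data.* By (F1), for small $c$ the vectors $\xi_i=cX_i/\sqrt\sigma$ satisfy the convex comparison in (F2). Put $W_\xi=n^{-1}\sum_i\xi_i\xi_i^T-\mathbb E\xi_1\xi_1^T$.

Suppose first that $\xi_1$ is finitely supported. Couple the pairs $(\xi_i,G_i)$ independently as in (F2), and let $V_i=\operatorname{Cov}(G_i\mid\xi_i)$. Then $\mathbb E[G_iG_i^T\mid\xi_i]=\xi_i\xi_i^T+V_i$, so

$$W_\xi=\mathbb E[W_G\mid\xi_1,\dots,\xi_n]-\frac1n\sum_i(V_i-\mathbb EV_i).$$

As $0\preceq V_i\preceq I$, Jensen's inequality and (F5) give

$$|\phi(W_\xi)|_q\le|\phi(W_G)|_q+C\sqrt{\log p/n}\le Cr/\sqrt n .$$

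In general, replace each $\xi_i$ by its conditional expectations along increasing finite partitions that generate the Borel sets. These satisfy the same convex comparison, and they converge to $\xi_i$ almost surely and in $L^2$. Fatou's lemma extends the bound.

By Markov's inequality, $\phi(W_\xi)\le Cr/\sqrt n$ with probability at least $1-p^{-3}$. Finally, $W=\sigma c^{-2}W_\xi-\bar X\bar X^T$. With probability at least $1-p^{-3}$,

$$\|\bar X\bar X^T\|_{\infty,\infty}\le C\sigma\log p/n\le C\sigma\sqrt{L_r/n},$$

where we used (3) and $n\ge r^2L_r$. Absorb this term into $A$. ∎

### A.2. Proof of Theorem 2

*The restricted solution.* Apply Lemma 1(2) on $\mathbb R^J$ to get a certificate $\widetilde Z$ for the restricted problem. The matrix $E=W_{JJ}-\rho\widetilde Z$ satisfies

$$\|E\|\le\|B\|+\tfrac32\rho s<\delta/2 .$$

By Lemma 1, the only restricted solution is the principal projector $\widetilde H$ of $\Sigma_{JJ}+E$.

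*Necessity.* A solution of (4) supported in $J$ must equal $\widetilde H$. Let $Z$ certify it. The range of $\widetilde H$ is invariant under $S-\rho Z$. So for $x$ in that range and $j\notin J$, we have $S_{j*}x=\rho Z_{j*}x$. This gives (6).

*Sufficiency and uniqueness.* Assume (6). For $j\notin J$, the functional $x\mapsto S_{j*}x/\rho$ has norm at most one on $(\operatorname{range}(\widetilde H),\|\cdot\|_1)$. By the Hahn–Banach theorem, it is represented by a row $Z_{jJ}\in[-1,1]^J$. Put

$$F=A_{J^cJ}-\rho Z_{J^cJ},\qquad b=\tfrac92\rho s .$$

Complete $Z$ to a symmetric matrix by setting

$$Z_{JJ}=\widetilde Z,\qquad \rho Z_{J^cJ^c}=A_{J^cJ^c}+FF^T/b .$$

The entries of $F$ are at most $\frac32\rho$ in absolute value, so those of $FF^T/b$ are at most $\rho/2$. Hence $\|Z\|_{\infty,\infty}\le1$. Also $\langle Z,\widetilde H\rangle=\|\widetilde H\|_{1,1}$. Direct multiplication shows that

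$$S-\rho Z=\Sigma+B+\begin{pmatrix}A_{JJ}-\rho\widetilde Z+bI&0\\0&0\end{pmatrix}-\frac1b\begin{pmatrix}bI\\-F\end{pmatrix}\begin{pmatrix}bI\\-F\end{pmatrix}^{T}.$$

The subtracted matrix is positive semidefinite, so

$$\lambda_{k+1}(S-\rho Z)\le\lambda_{k+1}+\|B\|+6\rho s .$$

By construction, $\operatorname{range}(\widetilde H)$ is invariant under $S-\rho Z$. The $k$ eigenvalues on it are at least $\lambda_k-\|B\|-\frac32\rho s$, which by (5) strictly exceeds the last bound. So $S-\rho Z$ has a positive gap and principal projector $\widetilde H$. By Lemma 1(1) and (2), $\widetilde H$ is the only solution of (4). ∎

### A.3. Proof of Theorem 3

The projector $H_\rho$ is not random. By (9), with probability at least $1-2p^{-2}$ we have (10), (11) and

$$\max_j\|H_\rho We_j\|\le C\sigma\sqrt{(k+\log p)/n}.$$

On this event (5) holds.

Let $Z_\rho$ certify $H_\rho$ on $\mathbb R^J$, and put $\Delta=\widetilde H-H_\rho$. Optimality of $\widetilde H$ gives
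$$\langle S,\Delta\rangle\ge\rho(\|\widetilde H\|_{1,1}-\|H_\rho\|_{1,1})\ge\rho\langle Z_\rho,\Delta\rangle .$$
If $|J|=k$, then $\Delta=0$. Otherwise $\Sigma_{JJ}-\rho Z_\rho$ has gap at least $7\delta/8$. Since $\Delta$ has rank at most $2k$, Lemma 1(1) gives

$$\tfrac7{16}\delta\|\Delta\|_F^2\le\langle W,\Delta\rangle\le\sqrt{2k}\,w\|\Delta\|_F .$$

Thus $\|\Delta\|_F\le\varepsilon$ for a suitable $C_2$. By (7) and $k\le s$, we have $\varepsilon\le C_2/(16C_1)\le1/2$.

Consider $x\in\operatorname{range}(H_\rho)$ and $y\in\operatorname{range}(\widetilde H)$ with $\frac12\le\|x\|\le1$ and $\|x-y\|\le\varepsilon$. For $j\notin J$ we have $S_{j*}y-\Sigma_{j*}x=W_{j*}x+S_{j*}(y-x)$. Using $w\le\rho\sqrt s\le\delta/\sqrt s$ and then (7),

$$\begin{aligned}
\Big|\big(|S_{j*}y|-\rho\|y\|_1\big)-\big(|\Sigma_{j*}x|-\rho\|x\|_1\big)\Big|
&\le\|H_\rho We_j\|+(\beta\delta+w+\rho\sqrt s)\,\varepsilon\\
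&\le C\sigma\sqrt{\frac{\log p+kL(1+s\beta^2)}{n}}\\
&<\tfrac12\alpha\rho\sqrt{m_\rho}\ \le\ \alpha\rho\|x\|_1 .
\end{aligned}\tag{12}$$

Suppose $\theta_\rho\le1-\alpha$. For a unit $y\in\operatorname{range}(\widetilde H)$, take $x=H_\rho y$. Then (12) gives (6), so $\widehat H=\widetilde H$ by Theorem 2. The claim about exact support follows from $\|\widetilde He_j\|\ge\sqrt{(H_\rho)_{jj}}-\varepsilon$.

Suppose $\theta_\rho\ge1+\alpha$. Take $j$ and a unit $x$ attaining $\theta_\rho$, and let $y=\widetilde Hx$. Then (12) shows that (6) fails, and Theorem 2 applies again. ∎

### A.4. Proof of Theorem 4

Let $P$ be the principal projector of $S_{JJ}$, and let $Q=I_p-P$. We first control the rows of $P$, and then the curvature of the objective around $P$.

**Lemma 3.** *With probability at least $1-p^{-2}$, (10) holds and*

$$\max_{j\notin J}\|PSe_j\|\le\nu/2,\qquad\min_{j\in J}\|Pe_j\|\ge2\tau.\tag{13}$$

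*Proof.* Put $\zeta=\sigma\sqrt{(k+\log p)/n}$. On (10) we have $w\le\delta/128$. Since $\sigma s\sqrt{L/n}\le\delta$, we also have

$$w^2/\delta\le C\sigma\sqrt{L/n}\le C\zeta .$$

We claim that for fixed $a\in\mathbb R^J$ with $\Pi a=0$,

$$\|Pa\|\le C\|a\|\zeta/\delta\tag{14}$$

holds on (10), outside an event of probability $p^{-10}$. This is trivial if $|J|=k$.

Otherwise, let $(U,U_\perp)$ be an eigenbasis of $\Sigma_{JJ}$ with $UU^T=\Pi$. Its eigenvalue blocks satisfy $\Lambda\succeq\lambda_kI$ and $\Lambda_\perp\preceq\lambda_{k+1}I$. Let $E_{11},E_{12},E_{21},E_{22}$ be the blocks of $W_{JJ}$ in this basis. By Lemma 1(3), the range of $P$ is the column space of $U+U_\perp\Gamma$ for some $\Gamma$ with $\|\Gamma\|\le2w/\delta$. Its invariance under $S_{JJ}$ reads

$$\Gamma\Lambda-\Lambda_\perp\Gamma=E_{21}+E_{22}\Gamma-\Gamma E_{11}-\Gamma E_{12}\Gamma .$$

The linear map on the left has inverse
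$$\mathcal T(M)=\int_0^\infty e^{t\Lambda_\perp}Me^{-t\Lambda}\,dt,\qquad \|\mathcal T(M)\|\le\|M\|/\delta .$$
Hence $\|\Gamma-\mathcal T(E_{21})\|\le6w^2/\delta^2\le C\zeta/\delta$.

For a fixed unit $z\in\mathbb R^k$, the integral shows that $a^TU_\perp\mathcal T(E_{21})z=\langle W,M\rangle$ for a fixed $M$ with $\|M\|_*\le\|a\|/\delta$. By (8) and a net over $z$, we get $\|a^TU_\perp\mathcal T(E_{21})\|\le C\|a\|\zeta/\delta$ with probability at least $1-p^{-10}$. Since $\|Pa\|\le\|a^TU_\perp\Gamma\|$, this proves (14).

For $j\notin J$, apply (14) to $a=\Sigma_{Jj}$ and apply (9) to $\Pi We_j$. This gives

$$\|PSe_j\|\le\|P\Sigma_{Jj}\|+\|\Pi We_j\|+\|P-\Pi\|\,w\le C(1+\beta)\zeta\le\nu/2 .$$

For $j\in J$, apply (14) to $a=e_j-\Pi e_j$. This gives

$$\|Pe_j\|\ge\|P\Pi e_j\|-C\zeta/\delta\ge\tfrac12\sqrt{\Pi_{jj}}-\tau\ge2\tau .$$

The total failure probability is at most $3p^{-9}\le p^{-2}$. ∎

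From now on we work on the event where (10), (11) and (13) hold.

**Lemma 4.** *For $H\in\mathcal F^k$ and $K\supseteq J$ with $|K|\le2s$,*

$$\langle S,H-P\rangle\le-\frac\delta4\|H-P\|_F^2+\rho\|H_{K^cK^c}\|_{1,1}+\nu\sum_{j\notin J}\|H_{j*}\| .$$

*Proof.* The matrices $Y=QHQ$ and $P(I-H)P$ are positive semidefinite, and they have the same trace $\omega\ge\frac12\|H-P\|_F^2$. We have

$$\langle S,H-P\rangle=\langle S,Y\rangle-\langle S,P(I-H)P\rangle+2\langle QSP,H\rangle .$$

The rows of $QSP$ indexed by $J$ vanish, and row $j\notin J$ equals $e_j^TSP$. By (13), the last term is at most $\nu\sum_{j\notin J}\|H_{j*}\|$. By Lemma 1(3), $\langle S,P(I-H)P\rangle\ge(\lambda_k-\rho s)\omega$. It remains to bound $\langle S,Y\rangle=\langle\Sigma+A+B,Y\rangle$.

For $l\le k$ put $g_l=\lambda_l-\lambda_{k+1}\ge\delta$. On $\mathbb R^J$ we have $(\lambda_lI-S_{JJ})Qu_l=-QW_{JJ}u_l$, so $\|Qu_l\|\le w/(g_l-w)\le2w/g_l$. Since $\Sigma\preceq\lambda_{k+1}I+\sum_{l\le k}g_lu_lu_l^T$,

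$$\langle\Sigma,Y\rangle\le(\lambda_{k+1}+4kw^2/\delta)\,\omega\le(\lambda_{k+1}+\rho s)\,\omega .$$

Next put $y=\|Y_{K^cK^c}\|_{1,1}=\|H_{K^cK^c}\|_{1,1}$. For $i\in K$ and a suitable sign vector $z$ on $K^c$, Cauchy–Schwarz gives

$$\sum_{j\notin K}|Y_{ij}|=e_i^TYz\le\sqrt{Y_{ii}\,z^TYz}\le\sqrt{Y_{ii}\,y}.$$

Therefore
$$\|Y\|_{1,1}\le\Big(\sum_{i\in K}\sqrt{Y_{ii}}+\sqrt y\Big)^2\le4s\omega+2y,$$
and so $\langle A,Y\rangle\le2\rho s\omega+\rho y$. Finally, $\langle B,Y\rangle\le\rho s\omega$. The total coefficient of $\omega$ is at most $-\delta+5\rho s\le-\delta/2$. ∎

*Contraction.* Let $d_t=\|H^t-P\|_F$, so that $d_0=\sqrt k$. Fix $t\ge1$, and write $T=T_{t-1}$ and $K=J\cup T$. Optimality of $H^t$ gives
$$\langle S,H^t-P\rangle\ge\operatorname{pen}_T(H^t)-\operatorname{pen}_T(P).$$
Combining this with Lemma 4,

$$\frac\delta4d_t^2\le\operatorname{pen}_T(P)+\nu\sum_{j\in T\setminus J}\|H^t_{j*}\|.\tag{15}$$

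Let $\Delta=H^{t-1}-P$. Each $j\in T\setminus J$ has $\|\Delta_{j*}\|>\tau$, so $|T\setminus J|\le d_{t-1}^2/\tau^2$. The last term of (15) is thus at most $(\nu/\tau)d_{t-1}d_t$.

Next we show that

$$\sum_{j\in J\setminus T}\|P_{j*}\|^2\le4d_{t-1}^2.\tag{16}$$

If $|T|<s$, every $j\in J\setminus T$ has $\|H^{t-1}_{j*}\|\le\tau\le\frac12\|P_{j*}\|$, and so $\|P_{j*}\|\le2\|\Delta_{j*}\|$. If $|T|=s$, there is an injection $j\mapsto j'$ from $J\setminus T$ into $T\setminus J$. Then $\|H^{t-1}_{j*}\|\le\|H^{t-1}_{j'*}\|=\|\Delta_{j'*}\|$, and so $\|P_{j*}\|\le\|\Delta_{j*}\|+\|\Delta_{j'*}\|$. Squaring and summing gives (16) in both cases.

Now $|P_{ij}|\le\|P_{i*}\|\|P_{j*}\|$, and $\|P_{j*}\|\le\|P_{j*}\|^2/(2\tau)$ for $j\in J$. Hence (16) gives
$$\operatorname{pen}_T(P)\le4\Big(\rho s+\frac{\nu}{2\tau}\Big)d_{t-1}^2 .$$
Both $\rho s$ and $\nu/\tau$ are at most $\delta/128$, so (15) becomes

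$$d_t^2\le\tfrac3{16}d_{t-1}^2+\tfrac1{32}d_{t-1}d_t .$$

This forces $d_t\le d_{t-1}/2$.

*Exact recovery.* For $t>\log_2(\sqrt k/\tau)$ we have $d_t<\tau$. By (13), the rows of $H^t$ with norm above $\tau$ are exactly those in $J$, so $T_t=J$. In the next round the right side of (15) vanishes, and $H^{t+1}=P$. ∎

### A.5. Other proofs

*Proof of Lemma 1.* For part 1, put $Q=I-P$. Then $\langle M,P-H\rangle=\langle M,P(I-H)P\rangle-\langle M,QHQ\rangle$. Both $P(I-H)P$ and $QHQ$ are positive semidefinite with trace $\operatorname{tr}(QH)$. Also $\|H-P\|_F^2\le2k-2\operatorname{tr}(PH)=2\operatorname{tr}(QH)$.

Part 2 is the saddle-point characterization for the bilinear function $\langle S-\rho Z,H\rangle$ on a product of compact convex sets. Commutation follows by differentiating along $e^{t\Omega}He^{-t\Omega}$ for skew-symmetric $\Omega$.

For part 3, the vectors $u_1,\dots,u_k$ are eigenvectors of $\Sigma_{JJ}$, whose other eigenvalues are at most $\lambda_{k+1}$ by interlacing. Apply Weyl's inequality and the $\sin\Theta$ theorem of Davis and Kahan (1970). ∎

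*Proof of Corollary 1.* Use Theorem 2 with $B=0$. Lemma 1(3) with $\|E\|\le\frac32\rho s$ gives $\|\widetilde H-\Pi\|\le2\rho s/\delta$. Let $j\notin J$ and $x\in\operatorname{range}(\widetilde H)$. Since $\Sigma_{j*}\Pi=0$,

$$|S_{j*}x|\le\tfrac\rho2\|x\|_1+2\beta\rho s\|x\|\le\rho\|x\|_1 .$$

So (6) holds. Finally, $\|\widetilde He_j\|\ge\sqrt{\Pi_{jj}}-2\rho s/\delta$ for $j\in J$. ∎

*Proof of Proposition 1.* By Lemma 1(3), $\gamma:=\|H_\rho-\Pi\|\le16\rho s/(15\delta)$. For a unit $x\in\operatorname{range}(H_\rho)$ and $j\notin J$,
$$|\Sigma_{j*}x|\le\beta\delta\gamma,\qquad \|x\|_1\ge\|\Pi x\|_1-\sqrt s\,\gamma\ge\sqrt{m_0}-2\sqrt s\,\gamma .$$
This gives part 1.

For part 2, write $H_\rho=vv^T$, with certificate $Z$. Then $(\Sigma_{JJ}-\rho Z)v=\mu v$ with $|\mu-\lambda_1|\le\rho s$. Let $R_\mu$ invert $\mu I-\Sigma_{JJ}$ on $u^\perp$ and vanish on $u$, so that $\|R_\mu\|\le2/\delta$. We have $(I-uu^T)v=-\rho R_\mu Zv$, and therefore

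$$\Sigma_{jJ}v=-\rho\,\Sigma_{jJ}R_\mu Zv\qquad(j\notin J).$$

The bound on $\theta_\rho$ follows from $\|Zv\|\le\sqrt s\|v\|_1$. As $\rho\to0$, we have $\mu\to\lambda_1$ and, with a suitable sign, $v\to u$. Eventually $Zv=\|v\|_1\operatorname{sign}(u)$, which gives the limit.

For part 3, take $Z=|J|uu^T=\operatorname{sign}(uu^T)$. Since $\rho s<\delta$, $u$ remains the leading eigenvector of $\Sigma_{JJ}-\rho Z$. So $Z$ certifies $\Pi$. ∎

*Proof of Proposition 2.* Like Krauthgamer, Nadler and Vilenchik (2015), we build a better feasible point from the noise. Choose disjoint sets $I_1,I_2\subseteq J^c$ of size $h=\lfloor p/4\rfloor$. Then $N=S_{I_1I_2}$ can be written as $Y^TY'/n$, with independent $(n-1)\times h$ standard Gaussian matrices $Y,Y'$. Put $a=\frac14\sqrt{L/n}$ and $M=\eta_a(N)$. After rescaling, Lemma 2 with $D\le p\le n$ gives $\mathbb E\|M\|\le C\sqrt{p/n}$.

With probability at least $0.99$, every column of $Y$ has norm at least $\sqrt n/2$, and $\|Y\|\le3\sqrt n$. Condition on such a $Y$. A standard normal $g$ satisfies $\mathbb E(|g|-x)_+\ge ce^{-x^2}$ for $x\ge0$. Hence
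$$\mathbb E[|M_{ij}|\mid Y]\ge ce^{-L/4}/\sqrt n\ge cs/\sqrt{pn}.$$
So $\|M\|_{1,1}$ has conditional mean at least $csp^{3/2}/\sqrt n$, and it is $(p/\sqrt n)$-Lipschitz in $Y'$.

Now apply Gaussian concentration to $\|M\|_{1,1}$, Markov's inequality to $\|M\|$, and (8) with a net to $W$. With probability at least $3/4$, we have $M\ne0$ and

$$\|M\|_{1,1}\ge c_1sh\|M\|,\qquad\|W_{JJ}\|\le C\sqrt{s/n},\qquad\frac1{2h}\sum_{i\in I_1\cup I_2}S_{ii}\ge1-\frac C{\sqrt n},$$

where we may take $c_1\le1/4$. On $I_1\cup I_2$ define

$$H'=\frac1{2h}\begin{pmatrix}I&bM\\bM^T&I\end{pmatrix},\qquad b=\frac{c_1sh}{\|M\|_{1,1}} .$$

Then $H'\in\mathcal F^1$ and $\|H'\|_{1,1}=1+c_1s\le s/2$. Since $\langle N,M\rangle\ge a\|M\|_{1,1}$,

$$\langle S,H'\rangle\ge1-C/\sqrt n+\tfrac14c_1s\sqrt{L/n}.$$

Any $H\in\mathcal F^1$ supported in $J$ with $u_1^THu_1\ge1/2$ has
$$\|H\|_{1,1}\ge s/2,\qquad\langle S,H\rangle\le1+\delta+C\sqrt{s/n}.$$
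The hypotheses make $L$ large and $\delta$ a small multiple of $s\sqrt{L/n}$. So $H'$ has a strictly larger objective than $H$ for every $\rho\ge0$. ∎

*Proof of Theorem 5.* Put $r=R/k$. If $n<r^2L_r$, the left side is at most $k\sigma\le\sigma R\sqrt{L_r/n}$. Otherwise apply Theorem 1. For every $H\in\mathcal F_R^k$,

$$\langle\Sigma,H-\widehat H_R\rangle\le\langle W,\widehat H_R-H\rangle\le2R\|A\|_{\infty,\infty}+2k\|B\|\le4C_0\sigma R\sqrt{L_r/n}.\qquad∎$$

## References

- Amini, A. A. and Wainwright, M. J. (2009). High-dimensional analysis of semidefinite relaxations for sparse principal components. *Ann. Statist.* **37**.
- Bandeira, A. S. and van Handel, R. (2016). Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* **44**.
- Berthet, Q. and Rigollet, P. (2013). Computational lower bounds for sparse PCA. arXiv:1304.0828.
- Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22**.
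- Chen, J. and Sanz-Alonso, D. (2026). Sharp Frobenius-norm concentration for sample moment tensors. arXiv:2608.11084.
- d'Aspremont, A., El Ghaoui, L., Jordan, M. I. and Lanckriet, G. R. G. (2007). A direct formulation for sparse PCA using semidefinite programming. *SIAM Rev.* **49**.
- Davis, C. and Kahan, W. M. (1970). The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* **7**.
- Deshpande, Y. and Montanari, A. (2016). Sparse PCA via covariance thresholding. *J. Mach. Learn. Res.* **17**.
- d'Orsi, T., Kothari, P. K., Novikov, G. and Steurer, D. (2020). Sparse PCA: Algorithms, adversarial perturbations and certificates. arXiv:2011.06585.
- Gu, Q., Wang, Z. and Liu, H. (2014). Sparse PCA with oracle property. *NIPS* **27**.
- Hua, D., Song, A. and Tudose, S. (2026). On Talagrand's convexity conjecture. arXiv:2605.10908.
- Johnstone, I. M. and Lu, A. Y. (2009). On consistency and sparsity for principal components analysis in high dimensions. *J. Amer. Statist. Assoc.* **104**.
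- Krauthgamer, R., Nadler, B. and Vilenchik, D. (2015). Do semidefinite relaxations solve sparse PCA up to the information limit? *Ann. Statist.* **43**.
- Kumar, S., Sarkar, P., Tian, K. and Zhang, P. (2026). Combinatorial sparse PCA beyond the spiked identity model. arXiv:2603.02607.
- Lee, H., Song, Q. and Honorio, J. (2022). Support recovery in sparse PCA with incomplete data. arXiv:2205.15215.
- Lei, J. and Vu, V. Q. (2015). Sparsistency and agnostic inference in sparse PCA. *Ann. Statist.* **43** 299–322.
- Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* **1206**.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12**.
- van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.
- Vu, V. Q., Cho, J., Lei, J. and Rohe, K. (2013). Fantope projection and selection: A near-optimal convex relaxation of sparse PCA. *NIPS* **26**.
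- Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). *IEEE Trans. Inform. Theory* **55**.
- Wang, Z., Lu, H. and Liu, H. (2014). Nonconvex statistical optimization: Minimax-optimal sparse PCA in polynomial time. arXiv:1408.5352.
- Zhang, T. (2013). Multi-stage convex relaxation for feature selection. *Bernoulli* **19**.
- Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso. *J. Mach. Learn. Res.* **7**.
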